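\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tay}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Confidence Bounds for the Reach of a Manifold\\ under Unknown Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

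\begin{document}
\maketitle

\begin{abstract}
Guarantees in manifold learning require a lower bound on the reach $\tau_M$. We show how to obtain one from data, at a prescribed confidence level. Only points are observed, and they carry an additive centered noise of polynomially small amplitude whose law is unknown. First, we prove that a closed manifold reveals enough about the noise to reduce the problem to ordinary nonparametric regression. We then construct an estimator of $\tau_M$ that is asymptotically normal for almost every smooth manifold, and a lower confidence bound that is valid uniformly over a H\"older model. Finally, we show that this bound is optimal down to the constant: for almost every smooth manifold and isotropic Gaussian noise, no valid bound has an asymptotically smaller median error, even if it uses the law of the noise.
\end{abstract}

\section{Introduction}

\subsection{Background and Related Work}

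The reach $\tau_M$ of a submanifold $M\subset\R^D$ is the radius of the largest tube around $M$ in which nearest points are unique \cite{Federer}. It controls both the curvature of $M$ and the width of its bottlenecks. Theorems on homology inference and manifold estimation assume that $\tau_M$ exceeds a given value \cite{NSW,GPVW,AL}, so whoever applies them needs a lower bound on $\tau_M$.

The statistical study of the reach began with Aamari, Kim, Chazal, Michel, Rinaldo and Wasserman \cite{AKCMRW}, who assumed that exact points of $M$ and their tangent spaces are observed. Tangent spaces were removed in \cite{BHHS}, and a universally consistent estimator was given in \cite{CFM}. For $d$-dimensional $\cC^k$ manifolds, Aamari, Berenfeld and Levrard \cite{ABL} found the minimax rates up to logarithms: $n^{-(k-2)/d}$ in general, and $n^{-k/d}$ when the reach comes from a bottleneck. These results concern noiseless samples and the order of the error. Two requests of \cite[Section 7]{AKCMRW} have, to our knowledge, remained unanswered: to allow additive noise, and to obtain confidence bounds for $\tau_M$ from a limiting distribution.

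In this paper we answer both at once. We observe $Y_i=X_i+\eps_i$, where $X_i$ lies on a $\cC^\beta$ manifold. The noise has amplitude $\sigma=n^{-s}$ and an unknown law, which may be skewed and anisotropic. The range of exponents $s$ that we treat exhausts $(0,\infty)$ as $\beta\to\infty$. The statistic of \cite{AKCMRW} cannot be computed from such data, so we build a new one, and prove the following.
\begin{itemize}
\item The unknown noise can be removed, in the sense that the local charts of $M$ can be estimated as in a regression with observed design (Theorem \ref{thm:regression}). The reason is geometric. Every direction of $\R^D$ is normal to a closed manifold at some point, and near that point the cloud displays the law of the noise in this direction.
\item There is a lower confidence bound for $\tau_M$ that is valid uniformly over the model (Theorem \ref{thm:honest}). The associated estimator satisfies a central limit theorem (Theorem \ref{thm:clt}) under a condition that holds for almost every manifold when $\beta>4$ (Proposition \ref{prop:generic}).
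\item Under that condition and for Gaussian noise, we determine the best possible accuracy of a lower confidence bound, with its exact constant, both for bottlenecks and for curvature (Theorem \ref{thm:lower}). Our bound comes arbitrarily close to this constant without being told which case occurs.
\end{itemize}

Estimating $M$ itself from noisy points is much better studied. Gaussian noise of fixed size allows only logarithmic rates \cite{GPVW}, which is why we let $\sigma$ tend to zero. For small isotropic Gaussian noise, the methods of \cite{FILN,LiYao} have accuracy $O(\sigma^2)$. Noise tied to the normal spaces or to a tube is treated in \cite{AL,AS}. Unknown noise is allowed in \cite{CGL}, with logarithmic rates, provided that it splits into two independent blocks of coordinates. The certificates of \cite{Choi} use replicated measurements and concern the reach of some manifold close to the support.

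Several of our tools are borrowed. Correcting an estimating equation for measurement error goes back to \cite{Nakamura}, and small-noise expansions to \cite{Chesher}. Treating the moments of a small noise as unknown coefficients of the correction is an idea of Evdokimov and Zeleneev \cite{EZ}. What we add is that the geometry of $M$ identifies these coefficients. Our kernels and the two-point argument for sharp constants follow Donoho \cite{Donoho} and Armstrong and Koles\'ar \cite{AK}, who study linear functionals in Gaussian models. Bounding a maximum with a single normal quantile is the intersection--union principle \cite{Berger}.

\subsection{Outline}

Section \ref{sec:framework} defines the model, and Section \ref{sec:geometry} gives a formula for the reach that is suited to inference. The noise is removed in Section \ref{sec:noise}. Section \ref{sec:estimator} contains the estimator and the confidence bound, whose optimality is the subject of Section \ref{sec:lower}. Section \ref{sec:other} treats the remaining noise levels, and Section \ref{sec:conclusion} lists open questions. Proofs are in the Appendix.

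\section{Framework}\label{sec:framework}

\subsection{Reach}

Manifolds are compact connected submanifolds of $\R^D$, without boundary, of dimension $1\le d<D$. We write $T_xM$ for the tangent space, $II_x$ for the second fundamental form, $\pi_T$ for the orthogonal projection onto $T$, and $\B(x,r)$ for a ball. As in \cite{AKCMRW} we work with
\[
\kappa=\kappa_M=1/\tau_M,
\]
so that a lower bound on the reach is an upper bound on $\kappa$. A \emph{bottleneck} is a pair $x_1,x_2\in M$ with $\norm{x_1-x_2}=2\tau_M$ whose midpoint is at distance $\tau_M$ from $M$.

\begin{thm}[{\cite[Theorem 4.18]{Federer}, \cite[Theorem 3.4]{AKCMRW}}]\label{thm:known}
For a $\cC^2$ manifold,
\[
\kappa=\sup_{x\ne y\in M}\frac{2\,d(y-x,T_xM)}{\norm{y-x}^2}\ \ge\ \sup_{x\in M,\ \norm v=1}\norm{II_x(v,v)}.
\]
If the inequality is strict, then $M$ has a bottleneck.
\end{thm}

\subsection{Statistical Model and Loss}

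Fix a non-integer $\beta>2$, and set $\ell=\lfloor\beta\rfloor$ and $\beta_0=(\ell+\beta)/2$. The Taylor polynomial of degree $\ell$ of a function $g$ at $t$ is denoted by $\Tay_tg$. If $\tau_M\ge\tau_0$ and $x\in M$, then $M-x$ contains the graph of a map $g_x:\B_{T_xM}(0,\tau_0/4)\to T_xM^\perp$, and this graph covers $(M-x)\cap\B(0,\tau_0/4)$.

\begin{defn}\label{def:model}
Given $\tau_0,L,A>0$, let $\cP$ be the set of laws $P$ of pairs $(X,\xi)$ of independent random vectors such that:
\begin{enumerate}
\item[(i)] $X$ is supported on a manifold $M$ with $\tau_M\ge\tau_0$, and for all $x\in M$,
\[
\norm{g_x}_{\cC^{\beta_0}}\le A,\qquad \norm{g_x(t)-\Tay_0g_x(t)}\le L\norm t^\beta\quad\text{for }\norm t\le\tau_0/4;
\]
\item[(ii)] $X$ has an $A$-Lipschitz density $f$ on $M$, with $1/A\le f\le A$;
\item[(iii)] $\E\xi=0$, $\mathrm{Cov}(\xi)\succeq I_D/A$ and $\E e^{\norm\xi/A}\le2$.
\end{enumerate}
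We call $P$ \emph{interior} if $\tau_M>\tau_0$ and (i), (ii) hold with strictly smaller values of $L$ and $A$.
\end{defn}

Over this model, $\kappa$ is bounded away from $0$ and $\infty$ \cite[Proposition 2.7]{AKCMRW}. We observe
\begin{equation}\label{eq:range}
Y_i=X_i+\eps_i,\quad \eps_i=\sigma\xi_i\quad(1\le i\le n),\qquad \sigma=n^{-s},\qquad \frac1{2\beta+d-2}<s<\frac\beta d,
\end{equation}
where the $(X_i,\xi_i)$ are i.i.d.\ with law $P$. The law of $\xi$ is unknown, so $\sigma$ only gives the order of magnitude of the noise. Write $\Sigma=\mathrm{Cov}(\eps_1)$ and
\[
h=(\sigma^2/n)^{1/(2\beta+d)},\qquad \omega=\sigma/h .
\]
The two inequalities in \eqref{eq:range} say that $\omega$ and $1/(nh^d)$ are negative powers of $n$.

Fix $\alpha\in(0,1/2)$, and let $q>0$ be the $(1-\alpha)$-quantile of $\mathcal N(0,1)$. A sequence of statistics $U_n$ is an \emph{honest bound} if
\[
\liminf_{n\to\infty}\ \inf_{P\in\cP}\ \P_P(\kappa_M\le U_n)\ge1-\alpha .
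\]
Then $1/U_n$ is a lower confidence bound for the reach. Its loss at $P$ is the median $\mathrm{med}_P(U_n-\kappa_M)$.

Constants $c,C>0$ may change from line to line and never depend on $n$. They are uniform over $\cP$, except in statements about a fixed manifold. We write $W\prec W'$, or $W=O_\prec(W')$, if for all $\delta,k>0$,
\[
\sup_{P\in\cP}\P_P\bigl(\norm W>n^\delta W'\bigr)=O(n^{-k}).
\]
Such a bound holds \emph{uniformly} over a family if the exceptional event is common to all its members.

\section{Geometry of the Reach}\label{sec:geometry}

Tangent spaces are harder to estimate than points, so we replace Federer's ratio by one that penalizes chords that are not normal. A \emph{local site} is a pair $(x,v)$ with $v\in T_xM$ a unit vector. A \emph{global site} is a pair $(x,y)$ of distinct points of $M$. Their values are
\[
F(x,v)=\norm{II_x(v,v)},\qquad F(x,y)=\frac{2\,d(y-x,T_xM)^2}{\norm{y-x}^3}=\frac{2\cos^2\vartheta}{\norm{y-x}},
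\]
where $\vartheta$ is the angle between $y-x$ and $T_xM^\perp$.

\begin{lem}\label{lem:formula}
The maximum of $F$ over all sites is $\kappa$. A global site attains it if and only if it is a bottleneck. Moreover,
\begin{equation}\label{eq:margin}
\kappa-F(x,y)\ge\tfrac\kappa2\sin^2\vartheta,\qquad F(x,y)\le\tfrac{\kappa^2}2\norm{y-x}.
\end{equation}
\end{lem}

\begin{defn}
A \emph{witness} is a site where $F=\kappa$. The manifold $M$ is \emph{regular} if it has a single witness, up to the symmetries $(x,v)\mapsto(x,-v)$ and $(x,y)\mapsto(y,x)$, and if near each witness $\kappa-F$ is at least a constant times the squared distance to it.
\end{defn}

A sphere is not regular. The next result shows that such examples are exceptional.

\begin{prop}\label{prop:generic}
Let $M$ be a $\cC^3$ manifold. For Lebesgue-almost every small enough polynomial map $\lambda:\R^D\to\R^D$ of degree at most $11$, the manifold $(\mathrm{id}+\lambda)(M)$ is regular.
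\end{prop}

\section{Removing an Unknown Noise}\label{sec:noise}

We aim to locate $M$ with precision $h^\beta$. Local averages of noisy points are displaced by about $\sigma^2$, which is much more than $h^\beta$ when $s<\beta/(2\beta+2d)$. We therefore have to invert the convolution to high order, without knowing it.

\subsection{Local Frames}

The first $\lfloor n/\log n\rfloor$ observations form a pilot sample. Sums over $i$ will run over the $n_1\sim n$ remaining ones, and $N=n_1h^d$. Take a cubic grid of mesh $h^{(\beta+1)/\min(1,\beta_0-2)}$, and let $\cZ$ be the set of its points within distance $h$ of a pilot point. For $z\in\cZ$, let $T_z$ be a $d$-dimensional linear subspace minimizing the maximum of $d(Y-z,T_z)$ over the pilot points $Y\in\B(z,\sqrt h)$.

Around $z$ we use the rescaled coordinates
\[
y=z+h(t+w),\qquad t\in T_z,\quad w\in T_z^\perp .
\]
With high probability, $M$ is a graph $w=g_z(t)$ near $z$ in these coordinates. We set $p_z=\Tay_0g_z$ and $x_z=z+hg_z(0)\in M$. For a function $\Psi$ on $\R^D$, let $\Av[\Psi]=N^{-1}\sum_i\Psi(Y_i)$. We fix two smooth radial functions with compact support: $\varphi_0(t)\ge0$ with integral one, and $\chi(w)$ equal to one for $\norm w\le4$.

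\subsection{Calibration}

Let $J\ge2$ be a fixed integer with $\omega^J\le h^{\beta+d}$. For $\theta=(\theta_\gamma)_{2\le|\gamma|\le J}$, define
\[
\cD_\theta=1+\sum_{2\le|\gamma|\le J}\theta_\gamma\,\partial^\gamma ,
\]
where derivatives are taken with respect to $y/h$, in the canonical basis of $\R^D$. The ideal coefficients $\theta^*$ are those of the power series of $u\mapsto1/\E e^{\ip u{\eps_1/h}}$. They do not depend on $z$, and $|\theta_\gamma^*|\le C\omega^{|\gamma|}$.

Fix a finite set $\mathcal E$ of unit vectors on which no nonzero homogeneous polynomial of degree at most $J$ vanishes identically. For $e\in\mathcal E$, let $z_e\in\cZ$ minimize $\norm{\pi_{T_z}e}$. Starting from $\theta=0$, repeat the following two linear steps $J$ times.
\begin{enumerate}
\item \emph{Fit.} For each $z$, find the polynomial $\hat p_z:T_z\to T_z^\perp$ of degree at most $\ell$ such that
\begin{equation}\label{eq:fit}
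\Av\bigl[\cD_\theta\bigl(t^\mu\varphi_0\chi\cdot(w-\hat p_z(t))\bigr)\bigr]=0\qquad(|\mu|\le\ell).
\end{equation}
\item \emph{Calibrate.} Replace $\theta$ by the least squares solution $\theta'$ of the system
\begin{equation}\label{eq:calibrate}
\Av\bigl[\cD_{\theta'}\bigl(\varphi_0\chi\cdot\ip e{w-\hat p_{z_e}(t)}^k\bigr)\bigr]=0\qquad(e\in\mathcal E,\ 2\le k\le J),
\end{equation}
in which each equation uses the coordinates around $z_e$.
\end{enumerate}
Let $\hat\theta$ be the final value and $\hat p_z$ the fits computed from it. For a test function $\varphi$ on $T_z$, put
\begin{gather*}
\hat f_z=\Av[\varphi_0\chi],\qquad \ip{\hat\Sigma u}u=-2h^2\sum_{|\gamma|=2}\hat\theta_\gamma u^\gamma,\\
\hat g_z[\varphi]=\int\varphi\,\hat p_z+\frac1{\hat f_z}\,\Av\bigl[\cD_{\hat\theta}\bigl(\varphi\chi\cdot(w-\hat p_z(t))\bigr)\bigr].
\end{gather*}
Here and below, statistics take arbitrary values on the negligible event where they are undefined.

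\begin{thm}\label{thm:regression}
Let $m=J+D+2$ and $R>0$. Uniformly over $z\in\cZ$ and over all $\varphi$ supported in $\B(0,R)$ with $\norm\varphi_{\cC^m}\le1$,
\begin{equation}\label{eq:regression}
\hat g_z[\varphi]=\int\varphi\,g_z+\frac{W_z(\varphi)}{f(x_z)}+O_\prec(n^{-c}h^{\beta-1}),\qquad W_z(\varphi)=\frac1N\sum_i(\varphi\chi)(X_i)\,\frac{\pi_{T_z^\perp}\eps_i}h .
\end{equation}
Moreover, uniformly,
\[
W_z(\varphi)\prec h^{\beta-1},\qquad \hat p_z-p_z\prec h^{\beta-1},\qquad \hat f_z-f(x_z)\prec n^{-c},\qquad \hat\Sigma-\Sigma\prec n^{-c}\sigma^2 .
\]
\end{thm}

The term $W_z$ is the stochastic error of a regression in which the design points $X_i$ are observed. No bias from the noise remains. In particular, the points $z+h\hat p_z(0)$ approximate $M$ within $O_\prec(h^\beta)$, which is close to $\sigma^\beta$ at the left end of the range \eqref{eq:range}.

\section{Reach Estimator and its Analysis}\label{sec:estimator}

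\subsection{Kernels and Bandwidths}

For $0<R\le\infty$, let $\cH_R$ be the set of real $\cC^\ell$ functions $u$ on the open ball of radius $R$ in $\R^d$ such that $|u(t')-\Tay_tu(t')|\le\norm{t'-t}^\beta$ for all $t,t'$. The exact constants of the problem are
\[
\mathsf C_j=\sup\bigl\{\partial_1^ju(0):\ u\in\cH_\infty,\ \norm u_{L^2}\le1\bigr\},\qquad j\in\{0,2\}.
\]
They depend only on $\beta$ and $d$. The value $j=0$ will refer to global sites, and $j=2$ to local ones.

\begin{lem}\label{lem:kernel}
We have $0<\mathsf C_j<\infty$, and the supremum can be restricted to compactly supported $u$. For every $\eta>0$ there are $R_0<\infty$ and $K_j\in\cC_c^\infty(\B(0,R_0))$, invariant under the orthogonal maps that preserve $\partial_1^j$, such that
\[
B_j=\sup_{u\in\cH_{R_0}}\Bigl|\int K_ju-\partial_1^ju(0)\Bigr|\quad\text{and}\quad S_j=\norm{K_j}_{L^2}\quad\text{satisfy}\quad B_j+S_j\le\mathsf C_j+\eta .
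\]
\end{lem}

We fix $\eta$ and these kernels. Given one or two positive numbers $V_k$, define weights and bandwidths by
\begin{equation}\label{eq:bandwidth}
\varpi_k=\frac{V_k^{\beta/(\beta+d)}}{\sum_lV_l^{\beta/(\beta+d)}},\qquad H_k=\Bigl(\frac{q^2\varpi_kV_k}{nL^2}\Bigr)^{1/(2\beta+d)}.
\end{equation}
For a local witness $(x_1,v_1)$, let $\nu_1=II_{x_1}(v_1,v_1)/\kappa$. For a global witness $(x_1,x_2)$, let $\nu_1=-\nu_2=(x_2-x_1)/\norm{x_2-x_1}$. With $V_k=\ip{\Sigma\nu_k}{\nu_k}/f(x_k)$ in \eqref{eq:bandwidth}, the \emph{scale} of the witness is
\begin{equation}\label{eq:scale}
\Delta=LH_1^{\beta-2}\quad\text{(local case)},\qquad \Delta=\frac{2L(H_1^\beta+H_2^\beta)}{\norm{x_1-x_2}^2}\quad\text{(global case)}.
\end{equation}
In both cases $\Delta\asymp h^{\beta-j}=(\sigma^2/n)^{(\beta-j)/(2\beta+d)}$.

For $H>0$ and a unit vector $v\in T_z$, put $K_j^{H,v}(t)=(h/H)^{d+j}K_j(hO^{-1}t/H)$, where $O:\R^d\to T_z$ is any isometry sending the first basis vector to $v$. For $j=0$ the vector $v$ plays no role and is omitted.

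\subsection{Local and Global Statistics}

A \emph{local index} is a triple $a=(z,v,\nu)$, with $z\in\cZ$ and unit vectors $v\in T_z$, $\nu\in T_z^\perp$. Compute $\hat H_1$ from \eqref{eq:bandwidth} with $\hat V_1=\ip{\hat\Sigma\nu}\nu/\hat f_z$, and set
\[
\hat F_a=\frac{\ip{\hat g_z[K_2^{\hat H_1,v}]}{\nu}}{h\,\bigl(1+\norm{d_0\hat p_z\,v}^2\bigr)\bigl(1+\norm{(d_0\hat p_z)^\top\nu}^2\bigr)^{1/2}},\qquad\hat\Delta_a=L\hat H_1^{\beta-2}.
\]

A \emph{global index} is a pair $a=(z_1,z_2)\in\cZ^2$ with $\norm{z_1-z_2}\ge1/\log n$. Let $\nu$ be the unit vector along $z_2-z_1$, and compute $\hat H_1,\hat H_2$ from \eqref{eq:bandwidth} with $\hat V_k=\ip{\hat\Sigma\nu}\nu/\hat f_{z_k}$. Let $\hat x_k=z_k+h\,\hat g_{z_k}[K_0^{\hat H_k}]$, let $\hat T$ be the graph of $d_0\hat p_{z_1}$, and set
\[
\hat F_a=\frac{2\,d(\hat x_2-\hat x_1,\hat T)^2}{\norm{\hat x_2-\hat x_1}^3},\qquad\hat\Delta_a=\frac{2L(\hat H_1^\beta+\hat H_2^\beta)}{\norm{z_1-z_2}^2}.
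\]

Write $j(a)\in\{0,2\}$ for the type of $a$. The estimator and the confidence bound are
\[
\hat\kappa=\max_a\hat F_a,\qquad\overline\kappa=\max_a\bigl\{\hat F_a+(B_{j(a)}+S_{j(a)})\hat\Delta_a\bigr\}.
\]
The standard error is $\widehat{se}=S_{j(\hat a)}\hat\Delta_{\hat a}/q$, where $\hat a$ attains $\hat\kappa$. The construction uses $d,\beta,L$ and $\sigma$, but neither $\tau_0$ nor $A$.

\subsection{Coverage and Limiting Distribution}

Our first result covers the whole model, including manifolds with infinitely many witnesses.

\begin{thm}\label{thm:honest}
The bound $\overline\kappa$ is honest, and $|\hat\kappa-\kappa|+|\overline\kappa-\kappa|\prec h^{\beta-2}$. For every fixed $c_0>0$, the right-hand side improves to $h^\beta$ over the submodel where all local sites have $F\le\kappa-c_0$.
\end{thm}

\begin{thm}\label{thm:clt}
Fix $P\in\cP$ such that $M$ is regular and of class $\cC^{\ell+1}$. Let $j$ and $\Delta$ be the type and the scale of its witness. If $j=2$, assume that $\beta>4$. Then, in distribution,
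\[
\frac{\hat\kappa-\kappa}{\widehat{se}}\to\mathcal N(0,1),\qquad\frac{\overline\kappa-\kappa}\Delta\to\mathcal N\bigl(B_j+S_j,\ S_j^2/q^2\bigr),\qquad\frac{\widehat{se}}{\Delta}\to\frac{S_j}q .
\]
In particular, $\lim_n\mathrm{med}_P(\overline\kappa-\kappa)/\Delta\le\mathsf C_j+\eta$.
\end{thm}

By the delta method, $\hat\tau=1/\hat\kappa$ is asymptotically normal around $\tau_M$ with standard error $\hat\tau^2\,\widehat{se}$. The usual two-sided interval therefore has exact asymptotic coverage at every such $P$.

\section{Optimality of the Confidence Bound}\label{sec:lower}

The following lower bound holds at each individual distribution, and not only in the worst case.

\begin{thm}\label{thm:lower}
Let $P\in\cP$ be interior, with $M$ of class $\cC^{\ell+1}$ and $\xi\sim\mathcal N(0,I_D)$. Let $j$ and $\Delta$ be the type and the scale of any witness of $M$. Then every honest bound satisfies
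\[
\liminf_{n\to\infty}\frac{\mathrm{med}_P(U_n-\kappa)}\Delta\ge\mathsf C_j .
\]
This remains true if honesty is only required over the distributions in $\cP$ with $\xi\sim\mathcal N(0,I_D)$.
\end{thm}

Since $\eta$ is arbitrary, Theorems \ref{thm:clt} and \ref{thm:lower} identify $\mathsf C_j\Delta$ as the exact price of a lower confidence bound wherever both apply. Expressed as the median distance from the bound to $\tau_M$, this price is
\begin{align*}
&\mathsf C_2\,\tau_M^2\,L^{\frac{d+4}{2\beta+d}}\Bigl(\frac{q^2\sigma^2}{nf(x_1)}\Bigr)^{\frac{\beta-2}{2\beta+d}}&&\text{in the local case,}\\
&\frac{\mathsf C_0}2\,L^{\frac d{2\beta+d}}\Bigl(\frac{q^2\sigma^2}n\Bigr)^{\frac\beta{2\beta+d}}\Bigl(f(x_1)^{-\frac\beta{\beta+d}}+f(x_2)^{-\frac\beta{\beta+d}}\Bigr)^{\frac{\beta+d}{2\beta+d}}&&\text{in the global case.}
\end{align*}
Thus ignorance of the noise law costs nothing to first order. On the other hand, $\beta$ and $L$ must be supplied: they govern the price even when $M$ is $\cC^\infty$. This is a geometric counterpart of the result of Low \cite{Low} on the impossibility of adaptive intervals.

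\section{Towards Other Noise Levels}\label{sec:other}

Outside the range \eqref{eq:range}, honest bounds follow by adding noise or by discarding data. Only an upper bound on the amplitude of the noise is then needed.

\begin{cor}\label{cor:other}
Let $\sigma=n^{-s}$ with any $s>0$, and drop the condition $\mathrm{Cov}(\xi)\succeq I_D/A$ from the model. Put $h_*=\max\{n^{-1/d},(\sigma^2/n)^{1/(2\beta+d)},\sigma\}$. For every $\delta>0$ there is an honest bound with $U_n-\kappa\prec n^\delta h_*^{\beta-2}$, and with $U_n-\kappa\prec n^\delta h_*^\beta$ over the submodel of Theorem \ref{thm:honest}.
\end{cor}

This includes noiseless samples, for which the exponents are those of \cite{ABL}.

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have obtained a limiting distribution and asymptotically optimal lower confidence bounds for the reach, from points corrupted by a noise of unknown law. Several questions remain.
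\begin{itemize}
\item We have no limit law or exact constant for non-regular manifolds, or for a local witness with $\beta<4$. In the latter case the estimated point of maximal curvature need not stay within one bandwidth of the true one, and we expect an extreme value law.
\item The bounds of Corollary \ref{cor:other} are not claimed to be sharp, and noise of fixed amplitude is not covered.
\item For non-Gaussian noise, a likelihood-based fit might replace the variance in \eqref{eq:bandwidth} by an inverse Fisher information.
\item Theorem \ref{thm:regression} is not specific to the reach. It would be natural to apply it to the local feature size and to the medial axis.
\end{itemize}

\appendix

\section{Geometry of the Reach}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
Theorem \ref{thm:known} gives $2\cos\vartheta/\norm{y-x}\le\kappa$. Hence $F(x,y)\le\kappa\cos\vartheta$, and both bounds in \eqref{eq:margin} follow. A bottleneck is normal to $M$ at its endpoints, so it has $F=\kappa$. Conversely, $F(x,y)=\kappa$ forces $\vartheta=0$ and $\norm{y-x}=2\tau_M$. The midpoint is then at distance $\tau_M$ from $M$, again by Federer's formula. The last sentence of Theorem \ref{thm:known} shows that the value $\kappa$ is attained.
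\end{proof}

By \eqref{eq:margin}, $F$ extends continuously by zero to the diagonal of $M\times M$. We may therefore argue by compactness on both sets of sites.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
We use a standard device of parametric optimization, based on Alexandrov's theorem that a semiconvex function has a second order expansion almost everywhere \cite[Section 6.4]{EG}.

Let $\Phi=\mathrm{id}+\lambda$. Label the sites of $\Phi(M)$ by the sites $a$ of $M$, and write $F_a(\lambda)$ for their values and $\kappa(\lambda)=\max_aF_a(\lambda)$. By \cite[Theorem 4.19]{Federer}, $\kappa(\lambda)$ is bounded near $0$. With \eqref{eq:margin}, this shows that for small $\lambda$ only the sites with $F_a(0)\ge\kappa(0)/2$ can be nearly maximal. For these sites $F_a$ is smooth in $\lambda$, with uniformly bounded derivatives. So $\kappa(\cdot)$ is semiconvex.

Fix a point $\lambda$ where $\kappa(\cdot)$ has a second order expansion, with differential $\Lambda$. Let $\Lambda_a$ be the differential of $F_a$ at $\lambda$. For all small polynomial maps $\psi$,
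\[
F_a(\lambda)+\Lambda_a\psi-C\norm\psi^2\le\kappa(\lambda+\psi)\le\kappa(\lambda)+\Lambda\psi+C\norm\psi^2 .
\]
Taking for $\psi$ a small multiple of $\Lambda_a-\Lambda$ gives
\begin{equation}\label{eq:alexandrov}
\norm{\Lambda_a-\Lambda}\le C\rho_a,\qquad\text{where }\rho_a=\bigl(\kappa(\lambda)-F_a(\lambda)\bigr)^{1/2}.
\end{equation}
Direct differentiation yields
\begin{align*}
\Lambda_{(x,v)}\psi&=\frac{\ip\nu{d_x^2\psi(v,v)}}{\norm{d_x\Phi\,v}^2}+(\text{a bounded linear form in }d_x\psi),\\
\Lambda_{(x,y)}\psi&=\frac{2\cos^2\vartheta}{\norm{\Phi(y)-\Phi(x)}^2}\ip\nu{\psi(x)-\psi(y)}+O(\norm\psi\sin\vartheta).
\end{align*}
Here $\nu$ is the unit vector along the curvature vector, respectively the chord, of $\Phi(M)$, and $\vartheta$ also refers to $\Phi(M)$. All witnesses have $\Lambda_a=\Lambda$, by \eqref{eq:alexandrov}. Polynomials of degree $11$ interpolate arbitrary $2$-jets at four points. Hence $\Lambda$ determines the type of the witness, its base points, and $\pm v$. This proves uniqueness.

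It remains to bound the distance from a nearby site $a$ to a witness by $C\rho_a$. By \eqref{eq:alexandrov}, $|\Lambda_a\psi|\le C\rho_a$ for every bounded $\psi$ with $\Lambda\psi=0$. Let $e$ be the unit vector along $x-x_1$, and $\nu_1$ the value of $\nu$ at the witness.

For a local witness $(x_1,v_1)$, the map $\psi(u)=\ip{u-x_1}{v_1}^2\ip{u-x_1}e\,\nu_1$ has $\Lambda\psi=0$ and
\[
d_x^2\psi(v,v)=\bigl(2+4\ip{v_1}e^2+o(1)\bigr)\norm{x-x_1}\,\nu_1,\qquad d_x\psi=O(\norm{x-x_1}^2),
\]
as $(x,v)\to(x_1,v_1)$. So $\norm{x-x_1}\le C\rho_a$. Next take $\psi(u)=\ip{u-x_1}{v_1}\ip{u-x_1}{e'}\,\nu_1$, with $e'$ the unit vector along $v-\ip v{v_1}v_1$. This gives $\norm{v-v_1}\le C\rho_a+C\norm{x-x_1}$.

For a global witness $(x_1,x_2)$, we have $\sin\vartheta\le C\rho_a$ by \eqref{eq:margin}. The map $\psi(u)=\ip{u-x_1}e\norm{u-x_2}^2\nu_1$ then gives $\norm{x-x_1}\le C\rho_a+C\norm{y-x_2}^2$. Adding the symmetric inequality and absorbing the squares concludes the proof.
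\end{proof}

Exact constants require that a small change of chart barely affects $L$.

\begin{lem}\label{lem:tilt}
Let $x$ be a point of a $\cC^\ell$ submanifold $S$, and let $T,T'$ be $d$-planes at angle at most $\vartheta$ from $T_xS$. Near $0$, write $S-x$ as the graph of $g$ over $T$ and of $g'$ over $T'$. Assume that on $\B(0,2\rho)$ we have $\norm g_{\cC^\ell}\le C_0$ and $\norm{g(t)-\Tay_0g(t)}\le L'\norm t^\beta$, with $L'\le C_0$. If $\vartheta$ and $\rho$ are small enough in terms of $C_0$, then on $\B(0,\rho)$,
\[
\norm{g'}_{\cC^\ell}\le C,\qquad\norm{g'(t)-\Tay_0g'(t)}\le(L'+C\vartheta+C\rho^{\ell+1-\beta})\norm t^\beta .
\]
\end{lem}

\begin{proof}
The first bound is the inverse function theorem. For the same reason, the graph $\Gamma$ of the polynomial $\Tay_0g$ is the graph over $T'$ of a function $\tilde g$ with $\norm{\tilde g}_{\cC^{\ell+1}}\le C$. The point $y=t+g'(t)$ lies within $L'\norm y^\beta$ of $\Gamma$. Both $g'$ and $\tilde g$ have slope at most $C(\vartheta+\rho)$, so
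\[
\norm{g'(t)-\tilde g(t)}\le L'(1+C\vartheta+C\rho)\norm t^\beta .
\]
As $\beta>\ell$, this implies $\Tay_0g'=\Tay_0\tilde g$. Finally, $\norm{\tilde g(t)-\Tay_0\tilde g(t)}\le C\norm t^{\ell+1}$.
\end{proof}

\section{Removing the Noise}

Throughout, $b=h^{\beta-1}$. By the choice of $h$, we have $b\sim\omega N^{-1/2}$.

\subsection{The Pilot Sample}

Outside an event of probability smaller than any power of $n$, the pilot $X_i$ are $h/4$-dense in $M$ and the pilot $\eps_i$ have norm at most $h/4$. From now on we condition on such a pilot sample. Then $\cZ$ has polynomial size, lies within $5h/4$ of $M$, and contains every grid point within $h/2$ of $M$.

Let $z\in\cZ$ and let $x$ be its nearest point on $M$. By Theorem \ref{thm:known}, the criterion defining $T_z$ is $O(h)$ at $T_xM$, hence also at $T_z$. For each unit $v\in T_xM$, some pilot point equals $z+\sqrt h\,v/2+O(h)$. So the angle between $T_z$ and $T_xM$ is $O(\sqrt h)$. Applying Lemma \ref{lem:tilt} at the points of $M$ near $z$, we obtain on any fixed ball of $T_z$, for $n$ large,
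\begin{equation}\label{eq:chart}
\norm{g_z}\le3,\qquad\norm{dg_z}+\norm{dp_z}\le C\sqrt h,\qquad\norm{g_z(t')-\Tay_tg_z(t')}\le(L+o(1))\,b\,\norm{t'-t}^\beta .
\end{equation}

Each $e\in\mathcal E$ is normal to $M$ at a point where $\ip e\cdot$ is maximal on $M$. Consequently,
\begin{equation}\label{eq:normal}
\norm{\pi_{T_{z_e}}e}\le C\sqrt h .
\end{equation}

\subsection{Estimates for the Ideal Operator}

Let $\cD^*=\cD_{\theta^*}$, $G=w-p_z(t)$, and $G_e=\ip eG$. If $Y=X+\sigma\xi$ lies in $\B(z,Ch)$, then
\begin{equation}\label{eq:G}
\norm{G(Y)}\le C\omega(1+\norm\xi).
\end{equation}
Indeed, if $\omega\norm\xi\le1$, then $X$ is on the local graph and $\norm{G(X)}\le Cb\le C\omega$ by \eqref{eq:chart}. Otherwise it suffices that $G$ is bounded on the ball.

\begin{lem}\label{lem:ideal}
Uniformly over $z$ and $\varphi$ as in Theorem \ref{thm:regression}, the number of $Y_i$ in $\B(z,Ch)$ is $O_\prec(N)$, $W_z(\varphi)\prec b$, and
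\begin{align}
\Av[\varphi\chi]&=f(x_z)\int\varphi+O_\prec(n^{-c}),\label{eq:zero}\\
\Av[\cD^*(\varphi\chi G)]&=f(x_z)\int\varphi\,(g_z-p_z)+W_z(\varphi)+O_\prec(n^{-c}b),\label{eq:one}\\
\Av[\cD^*(\varphi\chi G_e^k)]&\prec\omega b\qquad(e\in\mathcal E,\ 2\le k\le J).\label{eq:two}
\end{align}
\end{lem}

\begin{proof}
We first fix $z$ and $\varphi$, and use only $\norm\varphi_{\cC^{J+1}}\le1$.

\emph{Fluctuations.} Say that a function of $(X,\xi)$ has size $r$ if it is bounded by $Cr(1+\norm\xi)^J$ and vanishes unless $X$ or $Y$ is in $\B(z,Ch)$. Given $\xi$, the latter event has probability at most $Ch^d$. By Rosenthal's inequality, $N^{-1}$ times the centered sum of $n_1$ copies of such a function is $O(rN^{-1/2})$ in every $L^p$.

The summands of the count and of \eqref{eq:zero} have size $1$. Those of $W_z$ have size $\omega$. Those of \eqref{eq:two} have size $\omega^2$, by \eqref{eq:G} and $\norm{\theta^*}\le C\omega^2$. For \eqref{eq:one}, a Taylor expansion at $X$ and \eqref{eq:chart} show that
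\[
\cD^*(\varphi\chi G)(Y)-(\varphi\chi)(X)\,\pi_{T_z^\perp}\eps/h
\]
has size $b+\omega^2+\omega\sqrt h\le Cn^{-c}\omega$. As $\omega N^{-1/2}\sim b$, all fluctuations are of the stated orders.

\emph{Means.} Let $\Psi$ have bounded $\cC^{J+1}$ norm in the rescaled variable. Expand each $\partial^\gamma\Psi(X+\eps)$ to order $J-|\gamma|$ at $X$. By the definition of $\theta^*$, all terms of total order $1,\dots,J$ cancel in expectation. Therefore
\[
\E\,\Av[\cD^*\Psi]=h^{-d}\,\E\Psi(X)+O(h^{-d}\omega^{J+1})=h^{-d}\,\E\Psi(X)+O(\omega b).
\]
On the local graph, $\chi=1$ and $G=g_z-p_z=O(b)$, and the coordinate $t$ of $X$ has density $h^d(f(x_z)+O(h))$. This gives the means in \eqref{eq:one} and \eqref{eq:two}, since $b^2\le C\omega b$ and $\E W_z(\varphi)=0$. For \eqref{eq:zero}, note that $(\varphi\chi)(Y)-(\varphi\chi)(X)$ has size $\omega$.

\emph{Uniformity.} Each error term is linear in $\varphi$, and we have bounded it in every $L^p$ by a multiple of $\norm\varphi_{\cC^{J+1}}$, for any fixed support radius. Write $\varphi$ as a fixed cutoff times its Fourier series on a cube. The coefficient of frequency $k$ is $O((1+\norm k)^{-m})$, and $\sum_k(1+\norm k)^{J+1-m}<\infty$. By Minkowski's inequality, the supremum over $\varphi$ obeys the same $L^p$ bounds. Markov's inequality with $p$ large and a union bound over $\cZ$ finish the proof.
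\end{proof}

The same argument shows that for a given $x\in M$, uniformly over functions $\psi$ supported in a fixed ball of $\R^D$,
\begin{equation}\label{eq:process}
\frac1N\sum_i\psi\Bigl(\frac{X_i-x}h\Bigr)\eps_i\prec h^\beta\norm\psi_{\cC^m}.
\end{equation}

\subsection{Convergence of the Calibration}

\begin{proof}[Proof of Theorem \ref{thm:regression}]
Suppose that the current value satisfies $\theta-\theta^*\prec\omega^2$, as $\theta=0$ does. By the count in Lemma \ref{lem:ideal}, for all $\Psi$ supported in $\B(z,Ch)$,
\begin{equation}\label{eq:swap}
\Av[(\cD_\theta-\cD^*)\Psi]\prec\norm{\theta-\theta^*}\,\norm\Psi_{\cC^J},\qquad\Av[(\cD_\theta-1)\Psi]\prec\omega^2\norm\Psi_{\cC^J}.
\end{equation}

\emph{The fit.} Let $\zeta_z=\hat p_z-p_z$, so that $w-\hat p_z=G-\zeta_z$. Then \eqref{eq:fit} is a linear system for the coefficients of $\zeta_z$. By \eqref{eq:zero} and \eqref{eq:swap}, its matrix is the positive definite matrix $f(x_z)\bigl(\int t^{\mu+\mu'}\varphi_0\bigr)_{\mu,\mu'}$, up to $O_\prec(n^{-c})$. Its right-hand side is $\Av[\cD_\theta(t^\mu\varphi_0\chi G)]$. By \eqref{eq:one} and \eqref{eq:swap}, uniformly in $z$,
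\begin{equation}\label{eq:zeta}
\zeta_z\prec b+\norm{\theta-\theta^*}\prec\omega .
\end{equation}

\emph{The calibration matrix.} Around $z_e$, put $\hat G_e=G_e-\ip e{\zeta_{z_e}}$. The entry of the system \eqref{eq:calibrate} in row $(k,e)$ and column $\gamma$ is $\Av[\partial^\gamma(\varphi_0\chi\hat G_e^k)]$. At the sample points that contribute, $\hat G_e\prec\omega$ by \eqref{eq:G} and \eqref{eq:zeta}. At these points we also have $\nabla\hat G_e=e+O_\prec(n^{-c})$, by \eqref{eq:chart} and \eqref{eq:normal}. The Leibniz rule shows that the entry equals
\[
O_\prec(\omega)\ \text{ if }|\gamma|<k,\qquad k!\,f(x_{z_e})\,e^\gamma+O_\prec(n^{-c})\ \text{ if }|\gamma|=k,\qquad O_\prec(1)\ \text{ if }|\gamma|>k.
\]
Up to $O_\prec(n^{-c})$, the matrix is thus block triangular. By the choice of $\mathcal E$, each matrix $(e^\gamma)_{e\in\mathcal E,|\gamma|=k}$ is injective. Back substitution bounds a left inverse of the triangular matrix by $O_\prec(1)$. Hence the full matrix is injective, and its pseudo-inverse is $O_\prec(1)$.

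\emph{The residual.} Evaluate the left side of \eqref{eq:calibrate} at $\theta'=\theta^*$. Expand $\hat G_e^k$ by the binomial formula, and absorb the powers of $\ip e{\zeta_{z_e}}$ into the test function. Terms containing $G_e^l$ with $l\ge2$ are $O_\prec(\omega b)$ by \eqref{eq:two}. The term with $l=1$ is $O_\prec(b\norm{\zeta_{z_e}})$ by \eqref{eq:one}. The term with $l=0$ is $O_\prec(\norm{\zeta_{z_e}}^2)$. With \eqref{eq:zeta}, we conclude that
\[
\theta'-\theta^*\prec\omega b+\norm{\theta-\theta^*}^2 .
\]
The hypothesis on $\theta$ is therefore preserved, and after $J$ rounds $\hat\theta-\theta^*\prec\omega b+\omega^{J+1}\prec\omega b$.

\emph{Conclusion.} Now \eqref{eq:zeta} gives $\zeta_z\prec b$, and \eqref{eq:zero} gives the bound on $\hat f_z$. The quadratic part of $1/\E e^{\ip u{\eps/h}}$ is $-\ip{\Sigma u}u/(2h^2)$, so $\hat\Sigma-\Sigma\prec h^2\omega b\sim\sigma^2N^{-1/2}$. Lastly, \eqref{eq:zero}, \eqref{eq:one} and \eqref{eq:swap} give
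\[
\Av\bigl[\cD_{\hat\theta}\bigl(\varphi\chi\cdot(G-\zeta_z)\bigr)\bigr]=f(x_z)\int\varphi\,(g_z-\hat p_z)+W_z(\varphi)+O_\prec(n^{-c}b).
\]
Each term is $O_\prec(b)$. Dividing by $\hat f_z$ and adding $\int\varphi\,\hat p_z$ yields \eqref{eq:regression}.
\end{proof}

\section{Analysis of the Estimator}

\subsection{Kernels}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Let $u\in\cH_R$ and $\B(t,\rho)\subset\B(0,R)$. Equivalence of norms on polynomials gives, for $|\mu|\le\ell$,
\begin{equation}\label{eq:interpolation}
|\partial^\mu u(t)|\le C\bigl(\rho^{\beta-|\mu|}+\rho^{-|\mu|-d/2}\norm u_{L^2}\bigr).
\end{equation}
So $\mathsf C_j<\infty$, and a small bump shows that $\mathsf C_j>0$. Comparing $\Tay_tu$ with $\Tay_{t'}u$ on $\B(t,\norm{t-t'})$ shows likewise that the derivatives of order $\ell$ are locally $(\beta-\ell)$-H\"older, with a uniform constant.

Let $u\in\cH_\infty\cap L^2$. By \eqref{eq:interpolation}, it is bounded in $\cC^\ell$. Put $u_\rho=u\,\psi(\cdot/\rho)$, where $0\le\psi\le1$ is a smooth cutoff equal to one near $0$. For $\norm{t'-t}\ge r\ge1$, the Taylor remainder of $u_\rho$ is at most $C\norm{t'-t}^\ell$, which is below $\norm{t'-t}^\beta$ if $r$ is a large constant. For $\norm{t'-t}\le r$, compare $u_\rho$ with $(\Tay_tu)\psi(\cdot/\rho)$. This function has the same Taylor polynomial at $t$, and its derivatives of order $\ell+1$ are $O(1/\rho)$ on $\B(t,r)$. Hence $u_\rho\in(1+C/\rho)\cH_\infty$, which proves the claim on compact supports.

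The map $u\mapsto\rho^\beta u(\cdot/\rho)$ preserves $\cH_\infty$. With $\varrho=(\beta-j)/(\beta+d/2)$, it follows that on $\cH_\infty\cap L^2$,
\[
\partial_1^ju(0)\le\mathsf C_j\norm u_{L^2}^\varrho\le(1-\varrho)\mathsf C_j+\varrho\,\mathsf C_j\norm u_{L^2}.
\]
Let $I_R=\sup_{u\in\cH_R}\{\partial_1^ju(0)-\varrho\,\mathsf C_j\norm u_{L^2}\}\ge0$. By \eqref{eq:interpolation} with a large fixed $\rho$, near-maximizers are bounded in $L^2$ as $R\to\infty$. They thus have subsequences converging locally in $\cC^\ell$ to elements of $\cH_\infty$. Fatou's lemma gives $\limsup_RI_R\le(1-\varrho)\mathsf C_j$.

The class $\cH_R$ is convex and symmetric, and balls of $L^2$ are weakly compact. The minimax theorem therefore provides $K$, supported in $\B(0,R)$, such that
\[
\norm K_{L^2}\le\varrho\,\mathsf C_j,\qquad\sup_{u\in\cH_R}\Bigl|\partial_1^ju(0)-\int Ku\Bigr|=I_R .
\]
Averaging $K$ over the symmetry group increases neither quantity. Finally, convolve $K$ with a smooth radial approximate identity of small radius $\rho$ whose moments of orders $1,\dots,\ell$ vanish. This changes $\norm K_{L^2}$ by $o(1)$, and changes $\int Ku$ by $O(\rho^\beta)$ uniformly over $\cH_{R+1}$. Take $R$ large, $R_0=R+1$, and $\rho$ small.
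\end{proof}

\subsection{Uniform Bounds}

For a local index $a=(z,v,\nu)$, let $\bar v$ and $\bar\nu$ be the unit vectors along $v+d_0g_z\,v$ and $\nu-(d_0g_z)^\top\nu$. They are respectively tangent and normal to $M$ at $x_z$. Define
\begin{equation}\label{eq:Fa}
F_a=\ip{II_{x_z}(\bar v,\bar v)}{\bar\nu}=\frac{\ip{d_0^2g_z(v,v)}\nu}{h\,(1+\norm{d_0g_z\,v}^2)(1+\norm{(d_0g_z)^\top\nu}^2)^{1/2}} .
\end{equation}
For a global index, let $F_a=F(x_{z_1},x_{z_2})$. In all cases $F_a\le\kappa$.

By Theorem \ref{thm:regression}, all ratios $\hat H_k/h$ lie in a fixed compact subset of $(0,\infty)$, outside a negligible event. So \eqref{eq:regression} applies to all our kernels. By \eqref{eq:chart} and the definition of $B_j$,
\begin{equation}\label{eq:bias}
h^{1-j}\Bigl\Vert\int K_j^{H,v}g_z-\partial_v^jg_z(0)\Bigr\Vert\le(B_j+o(1))\,LH^{\beta-j}.
\end{equation}
If $M$ is fixed and of class $\cC^{\ell+1}$, then $L+o(1)$ may be replaced by $o(1)$ in \eqref{eq:chart}, and the left side of \eqref{eq:bias} is $o(h^{\beta-j})$.

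For local indices, we deduce that uniformly
\begin{equation}\label{eq:local}
|\hat F_a-F_a|+\hat\Delta_a\prec h^{\beta-2}.
\end{equation}
For global indices, $\hat\Delta_a\prec h^\beta$ and $\hat x_k-x_{z_k}\prec h^\beta$. The angle between $\hat T$ and $T_{x_{z_1}}M$ is $O_\prec(h^{\beta-1})$, and hence so is the error made on $\sin\vartheta$. Let $e$ be the unit vector along $x_{z_2}-x_{z_1}$. Expanding $F=2(1-\sin^2\vartheta)/\norm{y-x}$ gives, uniformly,
\begin{equation}\label{eq:global}
\hat F_a-F_a=\frac{2\cos^2\vartheta}{\norm{x_{z_1}-x_{z_2}}^2}\ip e{(\hat x_1-x_{z_1})-(\hat x_2-x_{z_2})}+O_\prec\bigl(h^{\beta-1}\sin\vartheta+h^{2\beta-2}\bigr).
\end{equation}
By \eqref{eq:margin}, $n^\delta h^{\beta-1}\sin\vartheta\le(\kappa-F_a)/2+Cn^{2\delta}h^{2\beta-2}$. As $2\beta-2>\beta$, uniformly over global indices,
\begin{equation}\label{eq:absorb}
\hat F_a\le\kappa-\tfrac12(\kappa-F_a)+O_\prec(h^\beta).
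\end{equation}

\subsection{Expansion Near a Witness}

Fix a witness and a small $\delta>0$. An index of the same type is \emph{close} to the witness if its base points $x_z$ are within $n^{-\delta}h$ of the corresponding $x_k$ and, in the local case, $(v,\nu)$ is within $n^{-\delta}$ of $(v_1,\nu_1)$. Closeness is understood up to the two symmetries of sites.

Every point of $M$ is within a constant times the mesh of some $x_z$, and $II$ is H\"older with exponent $\min(1,\beta_0-2)$. By the choice of the mesh, there is a close index $a^*$ with
\begin{equation}\label{eq:astar}
F_{a^*}\ge\kappa-Ch^{\beta+1}.
\end{equation}

\begin{lem}\label{lem:witness}
There is a random variable $Z_n$ such that, uniformly over close indices,
\[
\hat F_a-F_a=\Delta\Bigl(r_a+\frac{S_j}qZ_n+o_P(1)\Bigr),\qquad|r_a|\le B_j,\qquad\hat\Delta_a=\Delta(1+o_P(1)),
\]
and $Z_n\to\mathcal N(0,1)$. These statements are uniform over $P\in\cP$ and the witness. If $M$ is fixed and of class $\cC^{\ell+1}$, one can take $r_a=0$.
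\end{lem}

\begin{proof}
For close indices, Theorem \ref{thm:regression} gives $\hat V_k/V_k-1\prec n^{-c}$. The same then holds for $\hat H_k/H_k-1$ and $\hat\Delta_a/\Delta-1$.

In the global case $\sin\vartheta\le Cn^{-\delta}h$, so the remainder in \eqref{eq:global} is $O_\prec(n^{-c}h^\beta)$. In the local case, the slope factors in \eqref{eq:Fa} are $1+O(h)$ and are estimated within $O_\prec(h^{\beta-1})$. So in both cases $\hat F_a-F_a$ is, up to $o_P(\Delta)$, linear in the errors of the $\hat g_z[K_j^{\hat H,v}]$. Insert \eqref{eq:regression}. By \eqref{eq:bias} and \eqref{eq:scale}, the integrals contribute $\Delta(r_a+o_P(1))$.

Consider the terms $W_z$. On $M$, the cutoff $\chi$ can be replaced by $\chi_1((\cdot-x_k)/h)$, where $\chi_1$ is a fixed smooth cutoff equal to one on a large ball. Now replace the base point, plane, bandwidth and directions of the index by those of the witness. This changes the rescaled test function by $O_\prec(n^{-c})$ in $\cC^m$, which is negligible by \eqref{eq:process}. What remains is
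\[
\sum_k\frac{\Gamma}{n_1f(x_k)H_k^{d+j}}\sum_i\chi_1\Bigl(\frac{X_i-x_k}h\Bigr)K_j\Bigl(\frac{O_k^{-1}\pi_{T_{x_k}M}(X_i-x_k)}{H_k}\Bigr)\ip{\nu_k}{\eps_i}.
\]
Here $\Gamma=1$ in the local case and $\Gamma=2/\norm{x_1-x_2}^2$ in the global case. The maps $O_k:\R^d\to T_{x_k}M$ are isometries, and in the local case $O_1$ sends the first basis vector to $v_1$. We define $\Delta S_jZ_n/q$ to be this sum.

It is a sum over $i$ of centered i.i.d.\ variables, with Lyapunov ratio $O(N^{-1/2})$. The kernels for different $k$ have disjoint supports, so its variance is
\[
(1+o(1))\,\Gamma^2S_j^2\sum_k\frac{V_k}{nH_k^{d+2j}}=(1+o(1))\,\frac{\Gamma^2S_j^2L^2}{q^2}\sum_k\frac{H_k^{2\beta-2j}}{\varpi_k}=(1+o(1))\,\frac{S_j^2\Delta^2}{q^2}.
\]
In the global case, the last step uses $H_k^\beta=\varpi_k(H_1^\beta+H_2^\beta)$, which follows from \eqref{eq:bandwidth}. The Berry--Esseen theorem concludes the proof.
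\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:honest}]
For each $P$, choose a witness by Lemma \ref{lem:formula}. By \eqref{eq:astar} and Lemma \ref{lem:witness},
\[
\overline\kappa\ge\hat F_{a^*}+(B_j+S_j)\hat\Delta_{a^*}\ge\kappa+\frac{S_j\Delta}q\bigl(Z_n+q+o_P(1)\bigr),
\]
uniformly over $\cP$. This proves honesty.

By \eqref{eq:local}, \eqref{eq:global} and \eqref{eq:astar}, $\overline\kappa\ge\hat\kappa\ge\hat F_{a^*}\ge\kappa-O_\prec(h^{\beta-j})$. By \eqref{eq:local} and \eqref{eq:absorb}, $\overline\kappa\le\kappa+O_\prec(h^{\beta-2})$. Over the submodel, the witness is global, and \eqref{eq:local} shows that local indices attain neither maximum. Then \eqref{eq:absorb} gives $\overline\kappa\le\kappa+O_\prec(h^\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $a$ attain either $\hat\kappa$ or $\overline\kappa$. By compactness, sites of the type other than $j$ have $F\le\kappa-c$. So $a$ has type $j$ with probability tending to one. Comparing $a$ with $a^*$ by means of \eqref{eq:local} or \eqref{eq:absorb} gives $\kappa-F_a\prec h^{\beta-j}$.

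By regularity, the site underlying $a$ is within $O_\prec(h^{(\beta-j)/2})$ of a witness. In the local case, \eqref{eq:Fa} then gives the same bound for $\bar\nu-\nu_1$. Our assumptions ensure that $(\beta-j)/2>1$. Hence $a$ is close to the witness, for $\delta$ small enough.

Both maxima can thus be restricted to close indices. Over these, $\sup_aF_a=\kappa-o(\Delta)$ by \eqref{eq:astar}. Lemma \ref{lem:witness} with $r_a=0$ yields
\[
\frac{\hat\kappa-\kappa}\Delta=\frac{S_j}qZ_n+o_P(1),\qquad\frac{\overline\kappa-\hat\kappa}\Delta=B_j+S_j+o_P(1),\qquad\frac{\widehat{se}}\Delta=\frac{S_j}q+o_P(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
If $s\ge\beta/d$, first increase $\sigma$ to $n^{-s'}$, with $s'$ slightly below $\beta/d$. In all cases, add independent $\mathcal N(0,\sigma^2I_D)$ vectors to the data. Definition \ref{def:model}(iii) then holds with a larger $A$. If $s\le1/(2\beta+d-2)$, keep only $\lfloor\sigma^{-1/s'}\rfloor\le n$ observations, with $s'$ slightly above $1/(2\beta+d-2)$. Theorem \ref{thm:honest} now applies. Its bandwidth equals $h_*$ inside the range \eqref{eq:range}. Outside it, the bandwidth exceeds $h_*$ by an arbitrarily small power of $n$ as $s'$ approaches the endpoint.
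\end{proof}

\section{Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $\delta\in(0,1)$ and a compactly supported $u\in\cH_\infty$ with $\norm u_{L^2}\le1$ and $\partial_1^ju(0)>0$. With $O_k$ as in the proof of Lemma \ref{lem:witness}, let
\[
u_k(t)=(1-\delta)LH_k^\beta\,u(O_k^{-1}t/H_k),\qquad\Phi(x)=x+\sum_k\psi(x-x_k)\,u_k\bigl(\pi_{T_{x_k}M}(x-x_k)\bigr)\,\nu_k .
\]
Here $\psi$ is a fixed smooth cutoff, equal to one near $0$ and supported in $\B(0,\tau_0/8)$. Let $M'=\Phi(M)$, and let $P'$ be the law of $(\Phi(X),\xi)$. For $n$ large, $M'-x_k$ is near $0$ the graph of $g_{x_k}+u_k\nu_k$.

\emph{$P'$ belongs to the model.} The map $\Phi-\mathrm{id}$ is bounded in $\cC^\beta$ and tends to zero in $\cC^{\beta_0}$. By \cite[Theorem 4.19]{Federer}, $\liminf\tau_{M'}\ge\tau_M>\tau_0$. The charts of $M'$ converge to those of $M$ in $\cC^{\beta_0}$, uniformly in the base point, and the Jacobian of $\Phi|_M$ tends to one in Lipschitz norm. As $P$ is interior, only the bound on Taylor remainders needs checking.

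Fix a small $\rho>0$. For $\norm t\ge\rho$, this bound follows for $n$ large from the convergence of the charts. For $\norm t\le\rho$ and a base point farther than $3\rho$ from the $x_k$, the chart is unchanged. For a base point within $3\rho$ of $x_k$, note that the remainders of $g_{x_k}+u_k\nu_k$ over distances at most $2\rho$ have constant at most $(1-\delta)L+C\rho^{\ell+1-\beta}$, because $M$ is $\cC^{\ell+1}$. Lemma \ref{lem:tilt} with $\vartheta=O(\rho)$ then gives a constant at most $L$, if $\rho$ is small. So $P'\in\cP$ for $n$ large.

\emph{The reach decreases.} The slope of $u_k$ is $O(h^{\beta-1})$. In the local case, the curvature of $M'$ at $\Phi(x_1)$ in the direction above $v_1$ is at least $\kappa+\partial_{v_1}^2u_1(0)-O(h^{2\beta-2})$. In the global case, the site $(\Phi(x_1),\Phi(x_2))$ has length $2\tau_M-u_1(0)-u_2(0)$ and angle $\vartheta=O(h^{\beta-1})$. In both cases, Lemma \ref{lem:formula} and \eqref{eq:scale} give
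\begin{equation}\label{eq:gain}
\kappa_{M'}\ge\kappa_M+\bigl((1-\delta)\,\partial_1^ju(0)-o(1)\bigr)\Delta .
\end{equation}

\emph{Testing.} Consider the more informative experiment in which $X_1,\dots,X_n$ are also revealed, and $Y_i$ equals $X_i+\eps_i$ under $P$ and $\Phi(X_i)+\eps_i$ under $P'$. Given the $X_i$, this is a Gaussian shift of squared length
\[
m_n^2=\sigma^{-2}\sum_{i=1}^n\norm{\Phi(X_i)-X_i}^2 .
\]
Since $V_k=\sigma^2/f(x_k)$, the definition \eqref{eq:bandwidth} gives
\[
\E m_n^2\sim(1-\delta)^2\norm u_{L^2}^2\sum_k\frac{nL^2H_k^{2\beta+d}}{V_k}=(1-\delta)^2\norm u_{L^2}^2\,q^2=:m_\infty^2<q^2 .
\]
Each summand of $m_n^2$ is $O(1/N)$, so $m_n\to m_\infty$ in probability. The log-likelihood ratio therefore converges, under both hypotheses, to that of a Gaussian shift of length $m_\infty$.

By honesty, the event $\{U_n<\kappa_{M'}\}$ has probability at most $\alpha+o(1)$ under $P'$. By the Neyman--Pearson lemma, its probability under $P$ is at most
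\[
\P\bigl(\mathcal N(0,1)\le m_\infty-q\bigr)+o(1),
\]
which is below $1/2$ for $n$ large. Hence $\mathrm{med}_P(U_n-\kappa_M)\ge\kappa_{M'}-\kappa_M$. We conclude from \eqref{eq:gain} by letting $\delta\to0$ and $\partial_1^ju(0)\to\mathsf C_j$, as Lemma \ref{lem:kernel} allows. The noise has the same law under $P$ and $P'$, which proves the last assertion of the theorem.
\end{proof}

\end{document}
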